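\documentclass[11pt]{article}

\title{Multisymplectic reduction and variation by short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introA}{Theorem \ref{thm:reduction}}
\newtheorem*{introB}{Theorem \ref{thm:variation}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\t}{\mathfrak{t}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}\maketitle

\begin{abstract}
We give short proofs of the two main results of Blacker's theory of
multisymplectic reduction. The reduced form is constructed by pulling back
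along local sections, which yields its existence, uniqueness and closedness
together. Its variation with the level is computed from the same moment map
identity and an arbitrary connection. This removes conjugate distributions from
both the proof and the hypotheses of the variation theorem.
\end{abstract}

{\let\thefootnote\relax
\footnotetext{\textit{2020 Mathematics Subject Classification.} 53D05, 53D20.}
\footnotetext{\textit{Key words and phrases.} multisymplectic reduction,
moment maps, Duistermaat--Heckman formula.}}

\tableofcontents


\section{Introduction}

A manifold $M$ is \emph{$k$-plectic} when it carries a closed form $\omega$ of
degree $k+1$ whose contraction with every nonzero tangent vector is nonzero.
Symplectic manifolds are the case $k=1$, and larger values of $k$ occur in
classical field theory.

Two symplectic theorems lie behind this paper. Marsden and Weinstein \cite{MW}
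and Meyer \cite{Meyer} showed that the symplectic form descends from a regular
level set of a moment map to its quotient by the stabilizer of the level, when
that group acts freely and properly. For torus actions, Duistermaat and Heckman
\cite{DH} showed that the class of the reduced form is locally an affine
function of the level, with slope the Chern class of the level set.

Reduction in higher degree was examined by Echeverr\'ia-Enr\'iquez,
Mu\~noz-Lecanda and Rom\'an-Roy \cite{EMR}. Blacker \cite{Blacker} extended both
of the theorems above by taking the levels to be closed $\g^*$-valued forms.
Blacker, Miti and Ryvkin \cite{BMR} then reduced the algebra of observables, and
Djounvouna \cite{Djounvouna} recently carried the theory over to relative forms.
In both \cite{Blacker} and \cite{Djounvouna}, the reduced form is obtained from
the descent criterion for basic forms, and the variation formula is derived
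under the assumption that the orbits admit a \emph{strongly conjugate
distribution}.

Our aim is to prove Blacker's two theorems with as little apparatus as possible.
Section \ref{sec:spaces} contains the definitions and the two textbook facts on
principal bundles that we use. No result of \cite{Blacker} enters the proofs.
In Section \ref{sec:reduction} we prove the main theorem,
\cite[Theorem 4.1]{Blacker}.

\begin{introA}[Reduction]
Consider a $k$-plectic Hamiltonian $G$-space $(M,\omega,G,\mu)$ and a closed
form $\phi\in\Omega^{k-1}(M,\g^*)$. Assume that $i:\mu^{-1}(\phi)\to M$ is the
inclusion of an embedded submanifold on which $G_\phi$ acts freely, with
quotient map $\pi:\mu^{-1}(\phi)\to M_\phi$. Then exactly one form
$\omega_\phi\in\Omega^{k+1}(M_\phi)$ satisfies $\pi^*\omega_\phi=i^*\omega$, and
it is closed. On the domain of any local section $s$ of $\pi$ it equals
$(i\circ s)^*\omega$.
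\end{introA}

We take the last formula as the definition of $\omega_\phi$. The descent
criterion is then not needed as an input, and neither is a separate argument for
uniqueness and closedness. The gain here is modest, and we claim no new idea for
it. The original proof is already short, and we keep its one computation,
equation \eqref{eq:horizontal} below, which the conclusion itself implies.
Descent by local sections is classical; see \cite{KW} for a general treatment.

The substantial simplification comes in Section \ref{sec:variation}, which
treats Blacker's second main result, \cite[Theorem 5.6]{Blacker}.

\begin{introB}[Variation, abridged]
Let the group be a torus $T$, and let $\phi$ and $\eta\in\Omega^{k-1}(M)$ be
closed and invariant. Suppose that, for $\tau$ in an open subset of $\t^*$, the
level sets of $\mu$ at $\psi=\phi+\tau\wedge\eta$ form a trivialized family of
principal $T$-bundles modeled on $\mu^{-1}(\phi)$, with Chern class $c$. Then
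$\eta$ induces a closed form $\eta_\psi$ on $M_\psi$, and
\[
  \partial_\lambda[\omega_\psi]=\langle c,\lambda\rangle\wedge[\eta_\psi],
  \qquad\lambda\in\t^*.
\]
\end{introB}

We begin as \cite{DH} and \cite{Blacker} do, by writing the derivative of the
restricted form as $\d\beta$. In those papers $\beta$ is next identified with a
connection form, multiplied by $\eta$ in the multisymplectic case, and conjugate
distributions are introduced to produce that connection. We observe that
\emph{every} connection gives $\beta$ up to a form pulled back from the
quotient, which suffices in cohomology. Subtracting a connection term to make a
form horizontal is a standard device of equivariant de Rham theory \cite{GS}.
As far as we know, it has not been noticed that it makes the conjugacy
hypothesis unnecessary. Example \ref{eg:powers} gives a basic case that the
hypothesis excludes, and Example \ref{eg:gap} shows that the new argument also
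repairs a step of the original one. Section \ref{sec:outlook} lists two
questions.

\vspace{.5cm}\noindent
\textbf{Notation and Conventions.} We follow \cite{Blacker}, and cite it by the
numbering of the arXiv version dated January 28, 2021. Manifolds are smooth and
paracompact, and Lie groups are compact. An element $\xi\in\g$ induces the
vector field $\underline\xi_x=\frac{\d}{\d t}e^{-t\xi}x\,\big|_{t=0}$, and
$\iota_\xi$ is contraction with $\underline\xi$. A subscript on a vector-valued
form denotes a pairing, as in $\mu_\xi=\langle\mu,\xi\rangle$. A form is
\emph{horizontal} if every $\iota_\xi$ annihilates it.


\section{Hamiltonian $G$-spaces}\label{sec:spaces}

\begin{definition}
A \emph{$k$-plectic Hamiltonian $G$-space} $(M,\omega,G,\mu)$ is a $k$-plectic
manifold with an $\omega$-preserving action of $G$ and a \emph{moment map}. The
latter is a form $\mu\in\Omega^{k-1}(M,\g^*)$ that is fixed by $G$, acting by
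the natural action on forms and the coadjoint action on $\g^*$, and that
satisfies
\[
  \d\mu_\xi=\iota_\xi\omega,\qquad\xi\in\g.
\]
\end{definition}

For $\phi\in\Omega^{k-1}(M,\g^*)$, the \emph{level set} $\mu^{-1}(\phi)$ is the
zero set of the section $\mu-\phi$ of $\Lambda^{k-1}T^*M\otimes\g^*$. The
stabilizer $G_\phi$ of $\phi$ is a closed subgroup of $G$. It fixes $\mu-\phi$
and so preserves the level set. The \emph{reduced space} is
$M_\phi=\mu^{-1}(\phi)/G_\phi$.

We use two standard facts about a free action of a compact Lie group $H$ on a
manifold $N$.

\begin{enumerate}
\item[(a)] The quotient $N/H$ is a manifold and $\pi:N\to N/H$ is a principal
bundle \cite[Section 1.11]{DK}. Thus smooth local sections $s:U\to N$ exist near
every point, and each gives a diffeomorphism $(g,u)\mapsto g\,s(u)$ from
$H\times U$ to $\pi^{-1}(U)$.

\item[(b)] This bundle has a connection \cite[Chapter II]{KN}. For a torus
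$H=T$, a connection is an invariant form $\alpha\in\Omega^1(N,\t)$ with
$\alpha(\underline\xi)=-\xi$. Its curvature is the closed form
$R\in\Omega^2(N/T,\t)$ with $\pi^*R=\d\alpha$. The \emph{Chern class} $c=[R]$
does not depend on $\alpha$ \cite[Chapter XII]{KN}.
\end{enumerate}

Fact (a) is needed even to state the reduction theorem. Fact (b) is used only in
Section \ref{sec:variation}.


\section{Reduction}\label{sec:reduction}

\begin{theorem}[Reduction]\label{thm:reduction}
Consider a $k$-plectic Hamiltonian $G$-space $(M,\omega,G,\mu)$ and a closed
form $\phi\in\Omega^{k-1}(M,\g^*)$. Assume that $i:\mu^{-1}(\phi)\to M$ is the
inclusion of an embedded submanifold on which $G_\phi$ acts freely, with
quotient map $\pi:\mu^{-1}(\phi)\to M_\phi$. Then exactly one form
$\omega_\phi\in\Omega^{k+1}(M_\phi)$ satisfies $\pi^*\omega_\phi=i^*\omega$, and
it is closed. On the domain of any local section $s$ of $\pi$ it equals
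$(i\circ s)^*\omega$.
\end{theorem}

\begin{proof}
Put $\rho=i^*\omega$. Since $\d\phi=0$ and $i^*(\mu-\phi)=0$,
\begin{equation}\label{eq:horizontal}
  \iota_\xi\rho=\d\,i^*(\mu-\phi)_\xi=0,\qquad\xi\in\g_\phi.
\end{equation}

Use a local section $s$ over $U$ to identify $\pi^{-1}(U)$ with
$G_\phi\times U$. By \eqref{eq:horizontal}, $\rho$ vanishes whenever one of its
arguments is tangent to the first factor. By invariance, its pullback to each
slice $\{g\}\times U$ is $s^*g^*\rho=s^*\rho$. Hence
\[
  \rho=\pi^*s^*\rho\qquad\text{on }\pi^{-1}(U).
\]
Pulling this back by another section $s'$ gives $s'^*\rho=s^*\rho$ on the common
domain. The closed forms $s^*\rho$ therefore glue to a closed solution of
$\pi^*\omega_\phi=\rho$. Applying $s^*$ to that equation shows that there is no
other solution.
\end{proof}

The statement in \cite{Blacker} asks that $G$ act freely on the level set, which
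implies our assumption on $G_\phi$.

\begin{remark}\label{rem:descent}
The second paragraph of the proof applies to any invariant horizontal form
$\rho$ on a principal bundle. It shows that $\rho=\pi^*\bar\rho$ for a unique
form $\bar\rho$, which is closed if $\rho$ is. We thus recover the classical
descent criterion, and we use it in the next section.
\end{remark}


\section{Variation of the reduced space}\label{sec:variation}

We now let the level move, and repeat the computation \eqref{eq:horizontal} with
a parameter. Let $(M,\omega,T,\mu)$ be a $k$-plectic Hamiltonian $T$-space for a
torus $T$. Fix closed invariant forms $\phi\in\Omega^{k-1}(M,\t^*)$ and
$\eta\in\Omega^{k-1}(M)$ and an open set $C\subseteq\t^*$, and put
$P=\phi+C\wedge\eta$. Assume that $N=\mu^{-1}(\phi)$ is an embedded submanifold
on which $T$ acts freely.

\begin{definition}
A \emph{trivialization} of the level sets over $P$ is a smooth map
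$F:N\times C\to M$ such that each $F_\tau=F(\,\cdot\,,\tau)$ is a
$T$-equivariant embedding with image $\mu^{-1}(\phi+\tau\wedge\eta)$.
\end{definition}

For $\psi=\phi+\tau\wedge\eta\in P$, the map $F_\tau$ identifies $M_\phi$ with
$M_\psi$. We regard $\omega_\psi$ as a form on $M_\phi$, so that
$\pi^*\omega_\psi=F_\tau^*\omega$. By the local formula of Theorem
\ref{thm:reduction}, $\omega_\psi$ depends smoothly on $\tau$. We write
$\partial_\lambda\omega_\psi$ for its derivative in the direction
$\lambda\in\t^*$, and $\partial_\lambda[\omega_\psi]$ for the de Rham class of
this derivative.

\begin{theorem}[Variation]\label{thm:variation}
Suppose that the level sets over $P$ have a trivialization $F$, and let $c$ be
the Chern class of $\pi:N\to M_\phi$. For each $\psi=\phi+\tau\wedge\eta\in P$
there is a unique form $\eta_\psi$ with $\pi^*\eta_\psi=F_\tau^*\eta$. It is
closed, and
\[
  \partial_\lambda[\omega_\psi]=\langle c,\lambda\rangle\wedge[\eta_\psi],
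  \qquad\lambda\in\t^*.
\]
\end{theorem}

\begin{proof}
We may assume that $\t\neq0$ and $\lambda\neq0$. For $t$ in a small interval $I$
about $0$, define $f:N\times I\to M$ by $f(x,t)=F(x,\tau+t\lambda)$. Then
$f^*(\mu-\phi)_\xi=\langle\tau+t\lambda,\xi\rangle f^*\eta$, and applying $\d$
gives
\begin{equation}\label{eq:moving}
  \iota_\xi f^*\omega=\langle\lambda,\xi\rangle\,\d t\wedge f^*\eta,
  \qquad\xi\in\t.
\end{equation}
Let $\beta$ and $\hat\eta$ be the pullbacks of $\iota_{\partial_t}f^*\omega$ and
$f^*\eta$ to $N=N\times\{0\}$. Both are invariant, and $\hat\eta=F_\tau^*\eta$
is closed. Cartan's formula
$\L_{\partial_t}f^*\omega=\d\,\iota_{\partial_t}f^*\omega$ and the contraction
of \eqref{eq:moving} with $\partial_t$ give, respectively,
\begin{equation}\label{eq:beta}
  \pi^*\partial_\lambda\omega_\psi=\d\beta,
  \qquad\qquad
  \iota_\xi\beta=-\langle\lambda,\xi\rangle\,\hat\eta.
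\end{equation}

Since $\iota_\xi\iota_\xi\beta=0$, we have $\iota_\xi\hat\eta=0$ whenever
$\langle\lambda,\xi\rangle\neq0$. Such $\xi$ span $\t$, so $\hat\eta$ is
horizontal. By Remark \ref{rem:descent}, it descends to a unique form
$\eta_\psi$, which is closed.

Now take any connection $\alpha$ on $N$, with curvature $R$. Then
$\iota_\xi(\alpha_\lambda\wedge\hat\eta)
=-\langle\lambda,\xi\rangle\,\hat\eta=\iota_\xi\beta$. The invariant form
$\beta-\alpha_\lambda\wedge\hat\eta$ is therefore horizontal, and so equals
$\pi^*\gamma$ for some $\gamma\in\Omega^k(M_\phi)$. Substituting in the first
equation of \eqref{eq:beta} and descending to $M_\phi$, we obtain
\[
  \partial_\lambda\omega_\psi
  =\langle R,\lambda\rangle\wedge\eta_\psi+\d\gamma.\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{thm:variation} contains \cite[Theorem 5.6]{Blacker}. Hypothesis i
of that theorem is the trivialization $F$. Its hypothesis ii requires the
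distribution $\underline\t$ of tangent spaces to the orbits to be strongly
conjugate, with respect to $\eta$, to a distribution $\underline\t^*$. This
means that $\eta$ is closed and nowhere zero, and that
\[
  \iota_Y\iota_X\omega=\sigma(X,Y)\,\eta,
  \qquad X\in\underline\t,\quad Y\in\underline\t^*,
\]
for a $2$-form $\sigma$ that pairs the two distributions nondegenerately. Of all
this we have kept only $\d\eta=0$, which ensures that the levels in $P$ are
closed.
\end{remark}

The two examples below compare the arguments. Neither is needed for the proofs.

\begin{example}\label{eg:powers}
Let $(M^{2n},\sigma,T,\nu)$ be a symplectic Hamiltonian $T$-space with
$\dim T\geq1$. Suppose that $\nu$ is proper and that $T$ acts freely on
$\nu^{-1}(0)\neq\emptyset$. For $2\leq\ell\leq n$, put
\[
  \omega=\sigma^\ell,\qquad\eta=\ell\sigma^{\ell-1},\qquad
  \mu=\nu\wedge\eta,\qquad\phi=0.
\]
Then $\mu^{-1}(\tau\wedge\eta)=\nu^{-1}(\tau)$, and the equivariant form of
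Ehresmann's theorem trivializes these sets over a small ball about $0$. Writing
$\sigma_\tau$ for the reduced symplectic form, Theorem \ref{thm:variation} gives
\[
  \partial_\lambda[\sigma_\tau^\ell]
  =\ell\,\langle c,\lambda\rangle\wedge[\sigma_\tau^{\ell-1}],
\]
in agreement with \cite{DH}. This is the example that opens
\cite[Section 5]{Blacker}, but it does not satisfy the conjugacy hypothesis.
Indeed, conjugacy at a point of $\nu^{-1}(0)$ would give
$\eta=\iota_Y\iota_X\omega$ with $X\neq0$, and hence $\iota_X\eta=0$, whereas
$\sigma^{\ell-1}$ is nondegenerate.
\end{example}

\begin{example}\label{eg:gap}
The proof in \cite{Blacker} relies on Lemma 5.5.i there, which asserts that
under strong conjugacy the contraction of $\omega$ with a conjugate vector field
has the form $\alpha_\lambda\wedge\eta$. This can fail. On $S^1\times\R^4$, with
coordinates $(\theta,p,x,y,z)$, take the $2$-plectic form
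\[
  \omega=\d p\wedge(\d\theta\wedge\d x+\d y\wedge\d z).
\]
Rotation in $\theta$ has fundamental field $X=-\partial_\theta$ and moment map
$\mu=p\,\d x$. Let $\phi=0$ and $\eta=\d x$. As
$\iota_{\partial_p}\iota_X\omega=\eta$, the span of $\partial_p$ is strongly
conjugate to $\underline\t$, with $\sigma=\d p\wedge\d\theta$. However,
\[
  \iota_{\partial_p}\omega=\d\theta\wedge\d x+\d y\wedge\d z
\]
is not divisible by $\eta$. If we trivialize the level sets by translation in
$p$ and take $\alpha=\d\theta$ and $\lambda=1$, the extra term $\d y\wedge\d z$
is exactly the form $\gamma$ in our proof. Such a term contributes only
$\d\gamma$ to the variation, which is why the theorem is unaffected.
\end{example}


\section{Outlook}\label{sec:outlook}

We close with two questions that we have not pursued.

\begin{enumerate}
\item \textbf{Relative forms.} The variation theorem of \cite{Djounvouna} also
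assumes strong conjugacy. Can a connection on the target level set, together
with its pullback to the source, replace that assumption?

\item \textbf{Other variations of the level.} Along a general path of closed
invariant levels, the derivative of the level need not be horizontal on the
level set. What is the simplest intrinsic description of the variation in that
case?
\end{enumerate}


\begin{thebibliography}{99}

\bibitem{Blacker}
C.~Blacker.
Reduction of multisymplectic manifolds.
\emph{Lett. Math. Phys.} 111 (2021), Paper 64. arXiv:2002.10062.

\bibitem{BMR}
C.~Blacker, A.~M.~Miti, and L.~Ryvkin.
Reduction of $L_\infty$-algebras of observables on multisymplectic manifolds.
\emph{SIGMA} 20 (2024), Paper 061.

\bibitem{Djounvouna}
D.~Djounvouna.
Reduction of relative multisymplectic manifolds.
arXiv:2607.12350, 2026.

\bibitem{DH}
J.~J.~Duistermaat and G.~J.~Heckman.
On the variation in the cohomology of the symplectic form of the reduced phase
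space.
\emph{Invent. Math.} 69 (1982), 259--268.

\bibitem{DK}
J.~J.~Duistermaat and J.~A.~C.~Kolk.
\emph{Lie Groups}. Springer, 2000.

\bibitem{EMR}
A.~Echeverr\'ia-Enr\'iquez, M.~C.~Mu\~noz-Lecanda, and N.~Rom\'an-Roy.
Remarks on multisymplectic reduction.
\emph{Rep. Math. Phys.} 81 (2018), 415--424.

\bibitem{GS}
V.~Guillemin and S.~Sternberg.
\emph{Supersymmetry and Equivariant de Rham Theory}. Springer, 1999.

\bibitem{KW}
Y.~Karshon and J.~Watts.
Basic forms and orbit spaces: a diffeological approach.
\emph{SIGMA} 12 (2016), Paper 026.

\bibitem{KN}
S.~Kobayashi and K.~Nomizu.
\emph{Foundations of Differential Geometry}, Vols.~I and II.
Interscience, 1963 and 1969.

\bibitem{MW}
J.~Marsden and A.~Weinstein.
Reduction of symplectic manifolds with symmetry.
\emph{Rep. Math. Phys.} 5 (1974), 121--130.

\bibitem{Meyer}
K.~R.~Meyer.
Symmetries and integrals in mechanics.
In \emph{Dynamical Systems}, Academic Press, 1973, 259--272.

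\end{thebibliography}

\end{document}
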